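\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Discreteness of optimal reproduction distributions\\ for sources on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The rate--distortion function of a bounded scalar source under squared error is attained by a reproduction with finitely many values. We study the corresponding question for vector sources with a smooth positive density on a convex polytope. In every dimension, we show that the optimal reproduction is finite at all distortion levels for almost every polytope with small normal cones. In dimension three, the same holds for every polyhedron with at most one belt of parallel edges. We also show that finiteness can fail on the cube, in every dimension $d\ge3$.
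\end{abstract}

\noindent\textbf{Key words:} Rate--distortion function; Gaussian convolution; finite support; polytope; maximum principle.

\noindent\textbf{2020 AMS Classification:} 94A34, 32C25, 52B11

\section{Introduction}

Let $X$ be a random vector in $\R^d$, called the \emph{source}, whose law $P$ has compact support. Its \emph{rate--distortion function} is
\begin{equation}\label{eq:RD}
R(\Delta)=\inf\{I(X;Y):\ \E|X-Y|^2\le\Delta\},
\end{equation}
where $I$ is the mutual information. See, e.g., Berger \cite{Be}. The function $R$ vanishes from $\Delta_{\max}=\E|X-\E X|^2$ onwards. For $0<\Delta<\Delta_{\max}$, the law $\nu$ of $Y$ in a minimizing pair is called an \emph{optimal reproduction distribution}. The goal is to decide whether $\nu$ has finite support.

The optimal distributions are described through Gaussian convolutions. For $\beta>0$ and a probability measure $\nu$, set
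\[
p_\nu(x)=\int e^{-\beta|x-\theta|^2/2}\nu(d\theta),\qquad
J_\beta(\nu)=-\int\log p_\nu\,dP,\qquad
D_\nu(\theta)=\int\frac{e^{-\beta|x-\theta|^2/2}}{p_\nu(x)}P(dx).
\]
The following facts are classical (Berger \cite{Be}, Csisz\'ar \cite{Cs}, Rose \cite{Ro}).

\begin{Thm}\label{Thm:KKT}
\textup{(a)} For each $\Delta\in(0,\Delta_{\max})$ there is $\beta>0$ such that all optimal reproduction distributions at level $\Delta$ minimize $J_\beta$. Conversely, if $P$ has a density, then a minimizer of $J_\beta$ which is not a point mass is optimal at some level $\Delta\in(0,\Delta_{\max})$, and all optimal distributions at that level minimize $J_\beta$.

\textup{(b)} A probability measure $\nu$ minimizes $J_\beta$ if and only if $D_\nu\le1$ on $\R^d$. In that case $D_\nu=1$ on the support of $\nu$.
\end{Thm}

When $d=1$, the function $D_\nu$ is analytic and tends to zero at infinity, so it equals $1$ at finitely many points only. This gives the discreteness theorem of Fix \cite{Fi} and Rose \cite{Ro}, a counterpart of Smith's theorem \cite{Sm} on the peak-limited Gaussian channel.

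When $d\ge2$, the same reasoning shows only that the support is a nowhere dense null set. See Jung, Kim, Mat\v ejka and Sims \cite{JKMS}, where the problem arises as a model of rational inattention, and \cite{CHK} for the same obstacle in channel coding. Finiteness is in fact false for the uniform source on a ball, whose optimal reproduction is rotation invariant. It is natural to ask whether it holds for sources with corners. To our knowledge, this has been open for every class of sources with a density, apart from products of scalar sources.

We treat the question for polytopes. The paper contains the following results:
\begin{enumerate}
\item Finiteness in every dimension, for almost every polytope with small normal cones.
\item Finiteness in dimension three, for every polyhedron with at most one belt.
\item A smooth positive density on the cube, in every dimension $d\ge3$, whose optimal reproduction is spread along closed curves.
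\end{enumerate}
The paper is organized as follows. The results are stated in Sections \ref{Sec:typical} and \ref{Sec:belts}. Section \ref{Sec:aux} gathers auxiliary results on Laplace transforms of polytopes and on complex analytic sets. The theorems are proved in Section \ref{Sec:proof}.

Throughout, $K\subset\R^d$ is a convex polytope with nonempty interior. For $z,w\in\C^d$ we write $z\cdot w=\sum z_iw_i$ and $z^2=z\cdot z$, without conjugation. A vector $z$ is \emph{isotropic} if $z^2=0$; then $|\re z|=|\im z|$. The notation $a\asymp b$ means that $a/b$ and $b/a$ are bounded.

\section{Polytopes that force a finite support}\label{Sec:typical}

We first fix the class of sources. The proofs are given in Section \ref{Sec:proof}.

\begin{Def}
A finite positive measure on $K$ is \emph{admissible} if, in a neighborhood of $\partial K$ in $K$, it has a strictly positive density which is $C^\infty$ up to the boundary. We say that $K$ \emph{forces a finite support} if, for every admissible probability measure $P$ and every $\Delta\in(0,\Delta_{\max})$, every optimal reproduction distribution has finite support.
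\end{Def}

The uniform distribution on $K$ is admissible. Nothing is assumed about the source away from $\partial K$. Let $\delta(K)$ denote the largest angle between two outer normal vectors of $K$ at a common vertex.

\begin{Thm}[Typical polytopes]\label{Thm:typical}
Let $d\ge3$ and $n\ge d+1$. For Lebesgue almost every $(v_1,\dots,v_n)\in(\R^d)^n$, the convex hull $K$ of $v_1,\dots,v_n$ forces a finite support provided that
\begin{equation}\label{eq:fine}
\delta(K)<\frac{\pi}{6(d-2)}.
\end{equation}
\end{Thm}

\begin{Cor}[Random polytopes]\label{Cor:random}
Let $d\ge 3$, and let $v_1,v_2,\dots$ be independent and uniform in a convex body with $C^1$ boundary in $\R^d$. Almost surely, the convex hull of $v_1,\dots,v_n$ forces a finite support for all large $n$. In particular, the polytopes that force a finite support are dense among all convex bodies.
\end{Cor}

\begin{Rem}
The exceptional set in Theorem \ref{Thm:typical} is given by an algebraic condition, stated in Lemma \ref{Lem:generic}. It depends neither on the source nor on the distortion level. When $d=2$, no condition is needed; see Remark \ref{Rem:plane}.
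\end{Rem}

\begin{Rem}
A minimizer of $J_\beta$ is also the population version of the nonparametric maximum likelihood estimator for Gaussian location mixtures (Lindsay \cite{Li}). The proof of Theorem \ref{Thm:typical} shows that, on these polytopes, the best approximation of $P$ by such a mixture in the sense of likelihood has finitely many components, however small their variance.
\end{Rem}

\section{The role of belts}\label{Sec:belts}

In dimension three the two assumptions of Theorem \ref{Thm:typical} can be replaced by one that is visible on the polyhedron. Project $K\subset\R^3$ orthogonally along a direction $e$. We say that $K$ has a \emph{belt} in the direction $\pm e$ if every vertex of the resulting polygon is the image of an edge of $K$.

\begin{Thm}[Polyhedra]\label{Thm:belt}
Every convex polytope in $\R^3$ with at most one belt forces a finite support.
\end{Thm}

To illustrate Theorem \ref{Thm:belt}, note that two consecutive edges of a belt are parallel sides of a facet, and that a belt passes through at least three facets. Hence simplicial polyhedra, pyramids and the regular dodecahedron have no belt. A prism over a polygon without parallel sides has exactly one. All of these force a finite support. The cube has three belts, and it does not.

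\begin{Thm}[Failure on the cube]\label{Thm:cube}
For every $d\ge3$ there are a strictly positive $C^\infty$ probability density on $[-3,3]^d$ and a level $\Delta\in(0,\Delta_{\max})$ at which the optimal reproduction distribution is unique and equal to the normalized arc length on two smooth closed curves.
\end{Thm}

\begin{Rem}
Thus corners alone do not force a finite support when $d\ge3$. We do not classify all polytopes. The general polyhedron with two or more belts, and polytopes in dimension $d\ge4$ outside Theorems \ref{Thm:typical} and \ref{Thm:cube}, are left undecided.
\end{Rem}

\section{Auxiliary results}\label{Sec:aux}

An infinite support extends to a complex curve of critical points of $D_\nu$. Such a curve must reach infinity in isotropic directions, while the corners of $K$ forbid most directions. We make these statements precise here. Corners play a similar part in the Pompeiu problem \cite{BST} and in scattering theory \cite{BPS}. The new difficulty is that the curve has codimension $d-1$ and need not be algebraic.

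Let $\sigma$ be an admissible measure on $K$, with density $h$ near $\partial K$. Define
\[
L(z)=\int e^{z\cdot x}\sigma(dx),\qquad
Z=\{z\in\C^d:\ L(z)=e^{z^2/2},\ \nabla L(z)=zL(z)\}.
\]
Let $\Gamma$ be the set of non-isolated points of $Z$. It is an analytic set without isolated points, possibly empty. Its directions at infinity form the closed cone
\[
\Sigma=\{\lim z_k/R_k:\ z_k\in\Gamma,\ R_k\to\infty\},\qquad\text{and we set}\quad
\Sigma_0=\{\omega\in\Sigma:\ \omega^2=0\}.
\]
On $\Gamma$ we have $\re z^2=2\log|L(z)|\le C(1+|z|)$. Therefore
\begin{equation}\label{eq:neg}
\re\omega^2\le0\qquad\text{for all }\omega\in\Sigma.
\end{equation}

\begin{Lem}\label{Lem:reduce}
Suppose that $\Gamma\cap\R^d=\emptyset$ for every admissible measure on every dilate of $K$. Then $K$ forces a finite support.
\end{Lem}
\begin{proof}
Let $\nu$ be optimal, and take $\beta$ from Theorem \ref{Thm:KKT}. After a dilation, $\beta=1$. The function $p_\nu$ is smooth and positive, so $\sigma(dx)=e^{-|x|^2/2}p_\nu(x)^{-1}P(dx)$ is admissible, and $D_\nu(\theta)=e^{-|\theta|^2/2}L(\theta)$. On the support of $\nu$ we have $D_\nu=1$ and $\nabla D_\nu=0$, so the support lies in $Z$. It is bounded, since $D_\nu\to0$ at infinity. If it were infinite, it would have an accumulation point, which would belong to $\Gamma\cap\R^d$.
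\end{proof}

The next lemma says that $\Sigma_0$ is a local maximum set, a notion studied by S\l odkowski \cite{Sl}. We say that a closed set $E\subset\C^d$ has property (M) if the following holds. For every bounded open $\Omega$, every $F$ holomorphic near $\overline\Omega$ and every $\omega\in E\cap\Omega$, there is $\omega'\in E\cap\partial\Omega$ with $|F(\omega')|\ge|F(\omega)|$. By the maximum principle, an analytic set without isolated points has property (M); see Chirka \cite{Ch}.

\begin{Lem}[Maximum principle at infinity]\label{Lem:max}
\textup{(a)} If $\Gamma\ne\emptyset$, then $\Sigma_0$ contains a nonzero vector.

\textup{(b)} Let $\Sigma'$ be relatively open in $\Sigma_0$, let $F$ be holomorphic on an open set containing $\Sigma'$, and let $c>0$. If the set $\{\omega\in\Sigma':|F(\omega)|\ge c\}$ is compact, then it is empty.
\end{Lem}
\begin{proof}
The sets $\Gamma/R_k$ have property (M). Taking limits of the points that it provides on $\partial\Omega$, we see that $\Sigma$ has it too.

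Next, suppose that $E$ has property (M) and that $g$ is a polynomial with $\re g\le0$ on $E$. Then $E\cap\{\re g=0\}$ has property (M). Indeed, let $\omega\in\Omega$ be a point of this set. If $F(\omega)\neq0$, apply (M) to $Fe^{Ng}$ and let $N\to\infty$; every limit of the resulting boundary points satisfies $\re g=0$ and $|F|\ge|F(\omega)|$. If $F(\omega)=0$, use the function $1$ instead.

We apply this first with $g=z^2$, which is allowed by (\ref{eq:neg}). We then apply it with $g=(z^2)^2$, whose real part is $-|z^2|^2$ where $\re z^2=0$. It follows that $\Sigma_0$ has property (M).

If $\Gamma\neq\emptyset$, then $0\in\Sigma_0$, and (a) follows by taking for $\Omega$ the unit ball. In (b), suppose that the set is compact and nonempty. Let $\Omega$ be a neighborhood of it, so small that $\Sigma_0\cap\overline\Omega\subset\Sigma'$ and $F$ is holomorphic near $\overline\Omega$. Then $|F|<c$ on $\Sigma_0\cap\partial\Omega$, contradicting (M).
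\end{proof}

We now turn to the corners. For a vertex $v$ of $K$, the \emph{edge vectors} at $v$ are the vectors $u=v'-v$ with $v'$ adjacent to $v$. Let $C_v$ be the cone that they generate, and set
\[
R_v(z)=\int_{C_v}e^{z\cdot x}dx,\qquad p_v(z)=R_v(z)\prod_u(z\cdot u)^2,
\]
where the product is over the edge vectors at $v$. The integral converges when $\re z\cdot u<0$ for all $u$. Triangulating $C_v$ without new rays shows that $R_v$ extends to a nonzero rational function, homogeneous of degree $-d$, and that $R_v(z)\prod_u(z\cdot u)$ is a polynomial. Thus $p_v$ is a nonzero homogeneous polynomial, and
\begin{equation}\label{eq:pv}
p_v(\omega)\ne0\quad\Longleftrightarrow\quad \omega\cdot u\ne0\text{ for all }u,\ \text{ and }\ R_v(\omega)\ne0.
\end{equation}
If $\re\omega\ne0$, we write $G(\omega)$ for the face of $K$ on which $x\mapsto\re\omega\cdot x$ is maximal.

Part (a) of the next lemma is an asymptotic form of Brion's formula \cite{Br}. The integration by parts over faces is as in \cite{DLR}.

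\begin{Lem}\label{Lem:asym}
Let $|\omega|=1$, $\re\omega\neq0$ and $G=G(\omega)$. Let $|z|\to\infty$ with $z/|z|\to\omega$, and put $M=\max_{x\in G}|e^{z\cdot x}|$. Let $g$ be a smooth function.

\textup{(a)} If $\omega\cdot u\ne0$ for all edge vectors $u$ at the vertices of $G$, then
\[
\int g\,e^{z\cdot x}d\sigma=\sum_{v\text{ vertex of }G}g(v)h(v)R_v(z)e^{z\cdot v}+O(|z|^{-d-1}M).
\]

\textup{(b)} If $d=3$ and $G$ is an edge with direction $e$ such that $\omega\cdot e=0$, then
\[
\int g\,e^{z\cdot x}d\sigma=\rho(z)\int_Gg\,h\,e^{z\cdot x}+O(|z|^{-3}M),
\]
where $\rho$ does not depend on $g$ and $|\rho(z)|\asymp|z|^{-2}$.
\end{Lem}
\begin{proof}
Eventually $|e^{z\cdot x}|\le M$ on $K$, and $|e^{z\cdot x}|\le Me^{-c|z|}$ on $K$ outside any fixed neighborhood of $G$. So it suffices to consider $\int_K\varphi\,e^{z\cdot x}dx$, where $\varphi$ is smooth, equals $gh$ near $G$, and vanishes near all the faces disjoint from $G$.

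For a face $F$, including $K$ itself, let $z_F$ be the projection of $z$ on the complexified direction space of $F$. If $z_F\ne0$, put $a_F=\overline{z_F}/|z_F|^2$, so that $a_F\cdot z=1$. The divergence theorem gives
\begin{equation}\label{eq:div}
\int_F\varphi\,e^{z\cdot x}=\sum_{F'}(a_F\cdot n_{F'})\int_{F'}\varphi\,e^{z\cdot x}-\int_F(a_F\cdot\nabla\varphi)e^{z\cdot x},
\end{equation}
where $F'$ ranges over the facets of $F$ and $n_{F'}$ is the outer unit normal within $F$.

(a) Every face of positive dimension that meets $G$ contains an edge at a vertex of $G$. Hence $|z_F|\asymp|z|$, and each use of (\ref{eq:div}) gains a factor $|z|^{-1}$. Apply (\ref{eq:div}) repeatedly, stopping at a vertex or after $d+1$ steps. The terms that take $d+1$ steps are $O(|z|^{-d-1}M)$. The others reach a vertex $v$ in $d$ steps without differentiating $\varphi$, and add up to $\sum_v\varphi(v)\widetilde R_v(z)e^{z\cdot v}$. Here $\widetilde R_v$ is a rational function of $(\re z,\im z)$ that depends only on $C_v$. The same computation for $\varphi=1$ on $C_v$ shows that $\widetilde R_v=R_v$ on the open set where the integral converges. So the two rational functions coincide.

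(b) The other edge vectors $u$ at the endpoints of $G$ satisfy $\re\omega\cdot u<0$. Thus $|z_F|\asymp|z|$ for every face $F\ne G$ of positive dimension that meets $G$. Proceed as before, stopping at $G$ or after three steps. The terms that reach $G$ in two steps give $\rho(z)\int_G\varphi\,e^{z\cdot x}$, where $\rho$ is continuous near $\omega$ and positively homogeneous of degree $-2$. Since $\omega\cdot e=0$, the value $\rho(\omega)$ is what the same computation gives for the plane angle normal to $G$. If $u_1,u_2$ generate this angle, then $\rho(\omega)=c/((\omega\cdot u_1)(\omega\cdot u_2))$ with $c>0$, which is not zero.
\end{proof}

\begin{Lem}[Forbidden directions]\label{Lem:forbid}
Let $\omega\in\Sigma$ with $\re\omega\ne0$, and suppose that $G(\omega)$ is a simplex. Then $p_v(\omega)=0$ for some vertex $v$ of $G(\omega)$.
\end{Lem}
\begin{proof}
Suppose not. We may assume that $|\omega|=1$. Take $z\in\Gamma$ tending to infinity with $z/|z|\to\omega$. For the vertices $v$ of $G(\omega)$, put $y_v=h(v)R_v(z)e^{z\cdot v}$ and $Y=\max_v|y_v|$. By (\ref{eq:pv}), $Y\asymp|z|^{-d}M$. Fix one of these vertices, $v_0$. Lemma \ref{Lem:asym}(a) and the equation $\nabla L=zL$ give
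\[
L=\sum_vy_v+o(Y),\qquad (z-v_0)L=\int(x-v_0)e^{z\cdot x}d\sigma=\sum_v(v-v_0)y_v+o(Y).
\]
Take the product of the second relation with $\xi=\re\omega$. We have $\xi\cdot(v-v_0)=0$ and $|\xi\cdot(z-v_0)|\asymp|z|$, so $|z||L|=o(Y)$. Hence both $\sum y_v$ and $\sum(v-v_0)y_v$ are $o(Y)$. The vertices are affinely independent, so every $y_v$ is $o(Y)$, a contradiction.
\end{proof}

\begin{Rem}\label{Rem:plane}
When $d=2$, $p_v$ is a product of two real linear forms and has no nonzero isotropic zero. Lemmas \ref{Lem:reduce}, \ref{Lem:max}(a) and \ref{Lem:forbid} then show that every convex polygon forces a finite support.
\end{Rem}

Let $S(v)$ denote the set consisting of the vertex $v$ and its neighbors.

\begin{Lem}\label{Lem:generic}
Let $d\ge3$. For almost every $(v_1,\dots,v_n)$, the convex hull $K$ is simplicial and has the following property: if $d-1$ vertices $v$ have pairwise disjoint sets $S(v)$, then their polynomials $p_v$ have no common nonzero isotropic zero.
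\end{Lem}
\begin{proof}
Almost every point set is in general position, and its hull is then simplicial.

The polynomial $p_v$ depends only on the configuration $T=S(v)$, with $v$ marked; denote it by $p_T$. It is defined for every marked configuration whose difference vectors are the edges of a pointed cone with nonempty interior. For $A\in GL_d(\R)$ we have $p_{AT}(z)=|\det A|\,p_T(A^{\top}z)$. If $z\ne0$, then $A\mapsto p_T(A^{\top}z)$ is a nonzero polynomial, so it is nonzero for almost every $A$. By Fubini's theorem, for each fixed $z\ne0$ the set $\{T:p_T(z)=0\}$ is null.

Now fix $d-1$ disjoint marked sets of indices, and choose the corresponding configurations $T_1,\dots,T_{d-1}$ one after another. Put $Y_0=\{z^2=0\}$ and $Y_i=Y_{i-1}\cap\{p_{T_i}=0\}$. These are algebraic cones, and $\dim Y_0=d-1$. Select a nonzero point on each irreducible component of $Y_{i-1}$ of positive dimension. For almost every $T_i$, the polynomial $p_{T_i}$ vanishes at none of these points. So $\dim Y_i\le d-1-i$, and $Y_{d-1}=\{0\}$ almost everywhere. There are finitely many choices of indices, and all the sets involved are semialgebraic, so Fubini's theorem completes the proof.
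\end{proof}

The last two lemmas are specific to dimension three. The first is a known property of Laplace transforms of three-dimensional cones (Danilov \cite{Da}); we include a proof.

\begin{Lem}\label{Lem:cone}
Let $d=3$. If $\omega\cdot x\ne0$ for all nonzero $x\in C_v$, then $p_v(\omega)\ne0$. Consequently, if $\omega\in\Sigma$ and $\re\omega\neq0$, then $G(\omega)$ is either a facet or an edge whose direction $e$ satisfies $\omega\cdot e=0$.
\end{Lem}
\begin{proof}
The map $x\mapsto\omega\cdot x$ sends a compact base of $C_v$ to a compact convex subset of $\C\setminus\{0\}$. After multiplying $\omega$ by a complex number, we may thus assume that $\re\omega\cdot x<0$ on $C_v\setminus\{0\}$. On the polygon $\Pi=\{x\in C_v:\re\omega\cdot x=-1\}$, write $-\omega\cdot x=1+is(x)$, where $s$ is real and affine. Integration along rays shows that $R_v(\omega)$ is a positive multiple of $\int_\Pi(1+is(x))^{-3}dx$. This is nonzero if $s$ is constant.

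Otherwise it equals $\int_{s_1}^{s_2}\lambda(s)(1+is)^{-3}ds$, where $\lambda\not\equiv0$ is nonnegative, concave and piecewise linear. Such a $\lambda$ is a positive combination of tent functions with base $[s_1,s_2]$ and apex at points $t\in[s_1,s_2]$. A tent of height one contributes
\[
\frac{s_2-s_1}{2(1+is_1)(1+it)(1+is_2)}.
\]
Since $\re(1+it)^{-1}>0$, the number $(1+is_1)(1+is_2)R_v(\omega)$ has positive real part. With (\ref{eq:pv}), this proves the first statement.

If $G(\omega)$ is a vertex, or an edge with $\omega\cdot e\ne0$, the first statement applies to each of its vertices. Lemma \ref{Lem:forbid} then gives $\omega\notin\Sigma$.
\end{proof}

\begin{Lem}\label{Lem:edge}
Let $d=3$, and let $G$ be an edge of $K$ with unit direction $e$. There is a polynomial $q_G$ in one variable, without real zeros, with the following property. If $z\in\Gamma$ tends to infinity and $z/|z|\to\omega$ with $G(\omega)=G$, then $z\cdot e$ is bounded and $q_G(z\cdot e)=O(|z|^{-1})$.
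\end{Lem}
\begin{proof}
Write $G=[v,v+\ell e]$, and set
\[
A(s)=\int_0^\ell h(v+te)e^{st}dt,\qquad \mu(s)=\max(1,|e^{\ell s}|).
\]
Integration by parts gives, as $|s|\to\infty$,
\[
sA(s)=h(v+\ell e)e^{\ell s}-h(v)+O(\mu/|s|),\qquad sA'(s)=\ell h(v+\ell e)e^{\ell s}+O(\mu/|s|).
\]
Since $h>0$, it follows that
\begin{equation}\label{eq:lower}
|A(s)|+|A'(s)|\ge c\,\mu(s)/|s|\qquad\text{for large }|s|.
\end{equation}
So $A$ has finitely many multiple zeros. None is real, because $A>0$ on $\R$. Let $q_G$ be the monic polynomial with exactly these zeros, with the same multiplicities.

Now let $z$ be as in the statement and put $s=z\cdot e$. By Lemma \ref{Lem:cone}, $\omega\cdot e=0$, that is, $s=o(|z|)$. Lemma \ref{Lem:asym}(b) gives
\[
L=\rho(z)e^{z\cdot v}\big[A(s)+O(\mu/|z|)\big],\qquad
(z-v)L=\rho(z)e^{z\cdot v}\big[A'(s)e+O(\mu/|z|)\big].
\]
Taking the product of the second relation with $\re\omega$, which is orthogonal to $e$, we get $|z||L|=O(|\rho(z)e^{z\cdot v}|\,\mu/|z|)$. Hence $A(s)$ and $A'(s)$ are both $O(\mu/|z|)$. By (\ref{eq:lower}) and $s=o(|z|)$, $s$ is bounded. It therefore approaches the set of multiple zeros of $A$, near which $|q_G|\le C|A|$.
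\end{proof}

\section{Proof of the theorems}\label{Sec:proof}

The hypotheses used below are invariant under dilation. By Lemma \ref{Lem:reduce}, Theorems \ref{Thm:typical} and \ref{Thm:belt} follow once we show that $\Gamma$ has no real point.

\begin{proof}[Proof of Theorem \ref{Thm:typical}]
Let $K$ satisfy (\ref{eq:fine}) and the conclusion of Lemma \ref{Lem:generic}. Suppose that $\Gamma\ne\emptyset$. For $\omega\in\Sigma_0\setminus\{0\}$, let $V(\omega)$ be the set of all vertices $v$ with $p_v(\omega)=0$. Since $\omega$ is isotropic, $\re\omega\ne0$. By Lemma \ref{Lem:forbid}, $\re\omega$ is an outer normal at some vertex in $V(\omega)$.

By Lemma \ref{Lem:max}(a), we can choose $\omega_0\in\Sigma_0\setminus\{0\}$ for which $V=V(\omega_0)$ has the fewest elements. Put
\[
\Sigma^V=\{\omega\in\Sigma_0\setminus\{0\}:V(\omega)=V\},\qquad q=\prod_{v\notin V}p_v,\qquad \xi=\re\omega_0.
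\]
Points $\omega'$ near a point $\omega$ satisfy $V(\omega')\subset V(\omega)$. By minimality, $\Sigma^V$ is therefore relatively open in $\Sigma_0$. Moreover, a nonzero limit point of $\Sigma^V$ at which $q\ne0$ belongs to $\Sigma^V$.

Let $\alpha(\omega)$ be the angle between $\re\omega$ and $\xi$. By (\ref{eq:fine}), we can fix $a$ with $3\delta(K)<a<\pi/(2(d-2))$. We claim that $\alpha$ omits, on $\Sigma^V$, one of the values $a,2a,\dots,(d-2)a$.

If it does not, there are $\omega_j\in\Sigma^V$ with $\alpha(\omega_j)=ja$ for $0\le j\le d-2$. Each $\re\omega_j$ is an outer normal at a vertex $w_j\in V$, and these $d-1$ normals make pairwise angles at least $a$. Adjacent vertices have a common outer normal. So if $S(w_i)$ and $S(w_j)$ intersected for some $i\ne j$, the angle between $\re\omega_i$ and $\re\omega_j$ would be at most $3\delta(K)<a$. The sets $S(w_j)$ are thus pairwise disjoint. But all the $p_{w_j}$ vanish at $\omega_0$, which contradicts Lemma \ref{Lem:generic}. This proves the claim.

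Let $a'\in(0,\pi/2)$ be an omitted value, and set
\[
\Sigma'=\{\omega\in\Sigma^V:\alpha(\omega)<a'\},\qquad F(z)=(z\cdot\xi)\,q(z)\,e^{-z\cdot\xi}.
\]
The set $\Sigma'$ is relatively open in $\Sigma_0$ and contains $\omega_0$, and $F(\omega_0)\ne0$. On $\Sigma'$ we have $\re\omega\cdot\xi\ge c|\omega|$, because $|\re\omega|=|\omega|/\sqrt2$. So $F\to0$ at infinity along $\Sigma'$. Since $a'$ is omitted, a limit point of $\Sigma'$ outside $\Sigma'$ is either $0$ or a zero of $q$, and $F$ vanishes there. Hence $\{\omega\in\Sigma':|F(\omega)|\ge|F(\omega_0)|\}$ is compact and nonempty. This contradicts Lemma \ref{Lem:max}(b), so $\Gamma=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:random}]
Almost surely, the hulls $K_n$ avoid the null sets of Theorem \ref{Thm:typical} and converge to the body in the Hausdorff metric. Along a subsequence, two unit outer normals at a vertex of $K_n$ converge to outer normals at one boundary point of the body, and these coincide. Hence $\delta(K_n)\to0$. The last statement holds because bodies with $C^1$ boundary are dense.
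\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:belt}]
Suppose that $\Gamma$ contains a real point $z_0$. For each edge direction $e$, the complex plane $\{z\cdot e=0\}$ contains two isotropic complex lines. Let $\Lambda$ be the union of these finitely many lines.

\medskip\noindent$\bullet$ We first show that $\Sigma_0\subset\Lambda$. Let $\omega\in\Sigma_0\setminus\Lambda$. By Lemma \ref{Lem:cone}, the real parts of $\omega$ and of all nearby points of $\Sigma_0$ are normal to one and the same facet. Choose orthonormal coordinates in which this normal is the first axis. An isotropic vector has orthogonal real and imaginary parts. So, near $\omega$, the points of $\Sigma_0$ have $z_1$ real and $z_2,z_3$ purely imaginary. At these points the function
\[
F(z)=\exp\big(-(z_1-\omega_1)^2+(z_2-\omega_2)^2+(z_3-\omega_3)^2\big)
\]
equals $e^{-|z-\omega|^2}$. This contradicts Lemma \ref{Lem:max}(b) with $c=1$.

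\medskip\noindent$\bullet$ Next we show that $\Sigma_0$ is a union of lines that come from belts. Let $\mathcal L$ be a line of $\Lambda$, orthogonal to the edge direction $e$, such that $\Sigma'=\Sigma_0\cap\mathcal L\setminus\{0\}$ is nonempty. This set is relatively open in $\Sigma_0$. Let $U$ be a linear form that does not vanish identically on $\mathcal L$. If $\Sigma_0$ omitted a point of $\mathcal L$, with $U=U_0\neq0$, then $F=U/(U-U_0)^2$ would contradict Lemma \ref{Lem:max}(b), since it tends to zero at $0$ and at infinity. So $\mathcal L\subset\Sigma_0$.

The real parts of the points of $\mathcal L$ fill the plane $e^\perp$. By Lemma \ref{Lem:cone}, no vector of this plane exposes a single vertex of $K$. Hence every vertex of the projection of $K$ along $e$ is the image of an edge, and $K$ has a belt in the direction $e$.

By Lemma \ref{Lem:max}(a), $K$ therefore has exactly one belt. Take its direction $e$ as the third axis. Then $\Sigma_0$ lies in the two lines $z_3=z_1\pm iz_2=0$.

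\medskip\noindent$\bullet$ Finally we use that $z_0$ is real. Let $q$ be the product of the polynomials $q_G$ of Lemma \ref{Lem:edge} over the edges $G$ parallel to $e$, and let $k$ be its degree. Let $\Sigma_1$ be the intersection of $\Sigma$ with the unit sphere. Let $O$ be the set of $\omega\in\Sigma_1$ for which $\re\omega\neq0$ and $G(\omega)$ is one of these edges. Points near such an $\omega$ expose a face of $G(\omega)$, and by Lemma \ref{Lem:cone} this face is not a vertex if the point is in $\Sigma$. So $O$ is relatively open in $\Sigma_1$. By the same lemma, the points of $(\Sigma_1\setminus O)\cap\Sigma_0$ have facet normals as real parts, so there are finitely many of them.

We claim that there is a polynomial $g$ on $\C^3$ such that
\begin{equation}\label{eq:barrier}
g(0)=0,\qquad \re g<\tfrac12\ \text{ on }\Sigma_1,\qquad \re g<-k-1\ \text{ on }\Sigma_1\setminus O.
\end{equation}
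The set $\Sigma_1\cap\Sigma_0$ lies in two circles. On each of them, one of the forms $z_1\pm iz_2$ vanishes and the other is a coordinate. On a circle, a real trigonometric polynomial with mean zero can be less than $1/2$ everywhere and less than $-k-1$ at finitely many given points. For instance, take a small multiple of a sum of functions $1-\mathcal F$, where the $\mathcal F$ are Fej\'er kernels of high order centered at these points. Thus some $g_0=a_+(z_1+iz_2)+a_-(z_1-iz_2)$, with $a_\pm(0)=0$, satisfies the inequalities in (\ref{eq:barrier}) at the points of $\Sigma_0$. By compactness, $g_0+N_1(z^2)^2$ satisfies them where $\re z^2=0$, if $N_1$ is large. By (\ref{eq:neg}) and compactness again, $g=g_0+N_1(z^2)^2+N_2z^2$ satisfies (\ref{eq:barrier}) if $N_2$ is large.

Now set
\[
F_R(z)=q(z_3)\exp\big(g(z/R)\log R\big).
\]
Since $g(0)=0$ and $z_0$ is real, $F_R(z_0)\to q(z_0\cdot e)\ne0$ as $R\to\infty$. Property (M) of $\Gamma$ gives points $z_R\in\Gamma$ with $|z_R|=R$ and $|F_R(z_R)|\ge|F_R(z_0)|$. Pass to a sequence along which $z_R/R\to\omega\in\Sigma_1$. If $\omega\in O$, then Lemma \ref{Lem:edge} and (\ref{eq:barrier}) give $F_R(z_R)=O(R^{-1}R^{1/2})$. If $\omega\notin O$, then $F_R(z_R)=O(R^kR^{-k-1})$. In both cases $F_R(z_R)\to0$, a contradiction.
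\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:cube}]
Let first $d=3$, $K=[-3,3]^3$ and $\beta=1$. For a compactly supported $g$, write $\widehat g(\theta)=\int e^{\theta\cdot x}g(x)dx$. We shall construct a smooth $h>0$ on $K$, extended by zero outside, such that $D(\theta)=e^{-|\theta|^2/2}\widehat h(\theta)$ is at most $1$ on $\R^3$ and equals $1$ on two closed curves. Let $B$ be the closed unit ball.

\medskip\noindent$\bullet$ \emph{A sphere of maxima.} For the uniform law on the sphere $|x|=2$, the Laplace transform is
\[
\frac{\sinh 2|\theta|}{2|\theta|}=\prod_{j\ge1}\Big(1+\frac{4|\theta|^2}{\pi^2j^2}\Big).
\]
As a function of $|\theta|^2$, its logarithm has negative second derivative, and its slope decreases from $2/3$ to $0$. So its product with $e^{-|\theta|^2/2}$ is maximal at a single positive radius, and this maximum is nondegenerate in the radial direction.

Approximate this law weakly by smooth radial functions $h_0\ge0$ that are positive on $B$ and supported in $|x|\le5/2$. The functions $D_0=e^{-|\theta|^2/2}\widehat h_0$ converge uniformly together with two derivatives, so they eventually have the same property. Fix such an $h_0$, normalized so that $\max D_0=1$, and let $r>0$ be the radius of the maximum. With $S(\theta)=\theta^2-r^2$, we have for some $c_0>0$
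\begin{equation}\label{eq:D0}
D_0\le1-c_0\min(1,S^2),\qquad D_0=1\ \text{ on }\{S=0\}.
\end{equation}

\medskip\noindent$\bullet$ \emph{The curves.} Let $b(t)=(9-t^2)^4$ on $[-3,3]$ and $b=0$ elsewhere. On $[-3,3]$, put
\[
b_1=\zeta^2b+b'',\qquad b_2=\zeta^4b+2\zeta^2b''+b''''.
\]
Then $b_1(\pm3)=0$. Near $\pm3$ we have $b''\ge0$ and $b''''>0$. We can therefore fix $\zeta$ so large that $b_2>0$ on $[-3,3]$. Choose $\kappa\in(\zeta^4,\zeta^4+\zeta^2r^2)$, and set
\[
T(\theta)=(\theta_2^2+\zeta^2)(\theta_3^2+\zeta^2)-\kappa.
\]
The equation $T=0$ defines a smooth closed curve in the disc $\theta_2^2+\theta_3^2<r^2$. So $\gamma=\{S=T=0\}\subset\R^3$ consists of two smooth closed curves.

\medskip\noindent$\bullet$ \emph{Positivity on the boundary.} All derivatives below are taken in the sense of distributions on $\R^3$. Since $b$ is $C^3$ with bounded fourth derivative, no singular terms appear. Let $g_1=1_{[-3,3]}(x_1)b(x_2)b(x_3)$. Then $T(\partial)^2g_1$ vanishes outside $K$, and on $K$ it equals
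\[
b_2(x_2)b_2(x_3)-2\kappa\,b_1(x_2)b_1(x_3)+\kappa^2b(x_2)b(x_3).
\]
This is positive on the four closed facets where $|x_2|=3$ or $|x_3|=3$. So it is positive on $\partial K$ outside a compact subset of the two remaining open facets.

Let $g_2=b(x_1)\chi(x_2,x_3)$, where $\chi\ge0$ is smooth with compact support in $(-3,3)^2$. The function $S(\partial)^2g_2$ is smooth on $K$ and zero outside. It vanishes on the first four facets and equals $b''''(3)\chi$ on the other two. Taking $\chi$ large on the compact subset above, we obtain
\[
h_1:=T(\partial)^2g_1+S(\partial)^2g_2>0\qquad\text{on }\partial K.
\]

\medskip\noindent$\bullet$ \emph{Positivity inside.} Let $\psi=\prod_i(9-x_i^2)$ on $K$. Fix $\eta>0$ such that $h_1>0$ where $\psi\le2\eta$, and put $w=\psi-\eta$. Let $g_3=Ae^{-N/w}$ at the points of $K$ where $w>0$, and $g_3=0$ elsewhere. This is a smooth function with compact support in the interior of $K$. Where $w>0$,
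\[
S(\partial)^2g_3=g_3\big[N^4|\nabla\psi|^4w^{-8}+O(N^3w^{-7})\big],
\]
uniformly for $N\ge1$. The only critical point of $\psi$ in the interior of $K$ is the origin, so $|\nabla\psi|$ is bounded below on $\{w>0\}\setminus B$. For large $N$, the function $S(\partial)^2g_3$ is thus positive on this set. For large $A$, we then have $h_1+S(\partial)^2g_3>0$ on $K\setminus B$.

\medskip\noindent$\bullet$ \emph{Conclusion.} Choose a smooth $g_4\ge0$ supported in $B$, so large that $\widehat g_4\ge\widehat g_1$ on the compact shell $|S|\le1$. Define
\[
h=h_0+\varepsilon\big[T(\partial)^2(g_1-g_4)+S(\partial)^2(g_2+g_3)\big].
\]
This function is smooth on $K$ and positive on $K\setminus B$. For small $\varepsilon>0$ it is also positive on $B$. Since $S$ and $T$ are even,
\[
D=D_0+\varepsilon e^{-|\theta|^2/2}\big[T^2(\widehat g_1-\widehat g_4)+S^2(\widehat g_2+\widehat g_3)\big].
\]
The second term is at most $C\varepsilon S^2$ on the shell, and at most $C\varepsilon$ everywhere. By (\ref{eq:D0}), $D\le1$ on $\R^3$ for small $\varepsilon$, and $D=1$ on $\gamma$.

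Let $\nu$ be the normalized arc length on $\gamma$, and let $f(x)=h(x)e^{|x|^2/2}p_\nu(x)$. Then $f$ is smooth and positive on $K$, and $\int f\,dx=\int D\,d\nu=1$. For the source with density $f$, we have $D_\nu=D\le1$.

For $d>3$, append $d-3$ independent coordinates, each a standard normal variable conditioned to lie in $[-3,3]$, and replace $\nu$ by $\nu\otimes\delta_0$. Each new coordinate multiplies $D_\nu$ by
\[
\frac{\Pr(|\mathcal N+\theta_j|\le3)}{\Pr(|\mathcal N|\le3)}\le1,
\]
where $\mathcal N$ is standard normal. So $D_\nu\le1$ still holds.

By Theorem \ref{Thm:KKT}, $\nu$ is optimal at some level $\Delta\in(0,\Delta_{\max})$, and every optimal $\nu'$ at that level minimizes $J_1$. The strict convexity of $-\log$ gives $p_{\nu'}=p_\nu$ on the cube, and analyticity gives it everywhere. Taking Fourier transforms, we conclude that $\nu'=\nu$.
\end{proof}

\end{document}
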